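\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithmic,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathrm{St}}
\allowdisplaybreaks[4]

\begin{document}

\title{A Cut-Set Theorem for Decentralized\\ Consensus Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a logarithmic factor, how many messages every link of an arbitrary network must carry to solve a smooth and strongly convex consensus optimization problem. The answer has the form of a max-flow min-cut theorem. Each cut demands a number of messages proportional to the square root of the total smoothness on its lighter side. No zero-respecting algorithm can send fewer, whatever censoring rule and local solver it uses. Conversely, any link budgets that meet all the demands can be realized simultaneously by a randomized gradient method, \underline{m}ult\underline{i}\underline{l}evel \underline{K}atyusha (MILK). For $n$ nodes of equal smoothness, the two statements differ by a factor $O(\log^{3/2}n)$. With condition number $\kappa$, the optimal total number of broadcasts per digit of accuracy is $\tilde\Theta(n+\sigma\sqrt\kappa)$, where $\sigma$ is determined by the sizes of random Steiner trees. MILK attains it with a nearly optimal number of gradient evaluations. On a planar grid, every node sends only $\tilde O(1+\sqrt{\kappa/n})$ messages per digit, compared with $\sqrt\kappa$ for aggregation over a spanning tree and $\sqrt{n\kappa}$ for round-optimal gossip methods. Thus a planar mesh needs essentially no more messages than a complete graph.
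\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the consensus optimization problem
\begin{align}\label{eq:obj}
x^*=\arg\min_{x\in\mathbb{R}^p}\ f(x),\qquad f(x):=\sum_{i=1}^n f_i(x),
\end{align}
over a connected network of $n$ nodes. Only node $i$ has access to the convex function $f_i$, whose gradient is $M_i$-Lipschitz. The sum $f$ is $\mu$-strongly convex, and $\kappa=\sum_iM_i/\mu$ is the condition number. A message is one vector in $\mathbb{R}^p$ sent to neighbors. We ask how many messages a given network needs, where they have to be sent, and whether saving messages costs computation.

Most decentralized algorithms let every node transmit in every round. Examples are the alternating direction method of multipliers (ADMM) \cite{admm}, its linearized version DLM \cite{dlm}, and EXTRA \cite{extra}. For gossip-based methods the optimal number of rounds is $\Theta(\sqrt{\chi\kappa}\log(1/\epsilon))$, in the worst case over networks with gossip condition number $\chi$ \cite{scaman,opapc}. Rounds, however, do not measure traffic or energy. Communication censoring \cite{coca,lag} lets nodes stay silent, and Li, Liu, Tian and Ling \cite{cola} combine it with linearization to obtain COLA. They count broadcasts, and look for the best balance between this count and the cost of computation. Their experiments show clear savings. Their theorems bound the number of iterations, and leave open how few messages can suffice.

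The answer is understood when one node is close to all others. Accelerated variance reduction then needs $O((n+\sqrt{n\kappa})\log(1/\epsilon))$ messages \cite{katyusha,lanzhou}, which is essentially the oracle complexity of finite sums \cite{lanzhou,ws}. Routing these messages over a network of diameter $D$ multiplies the second term by $D$, and on a planar grid this removes the whole gain. The guarantees of token methods \cite{walkman,token} and of asynchronous gossip \cite{dadao} likewise deteriorate on slowly mixing graphs. Related questions concern the number of bits in the coordinator model \cite{ak} and the running time under bandwidth constraints \cite{tyurin}. We know of no earlier characterization of the link loads that are achievable on a general graph.

This paper gives one. Suppose that link $e$ may carry $c_e\log(1/\epsilon)$ messages in expectation. Up to logarithmic factors, \eqref{eq:obj} can be solved within these budgets if and only if
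\begin{align}\label{eq:informal}
\sum_{e\text{ leaving }S}c_e\ \gtrsim\ 1+\sqrt{\frac{\min\{\sum_{i\in S}M_i,\ \sum_{i\notin S}M_i\}}{\mu}}
\end{align}
for every nonempty proper set $S$ of nodes. Necessity comes from a two-party argument. Sufficiency is the main result. It is not obvious, because the demand of a set is much smaller than the sum of the demands of its members. A cluster of $s$ equal nodes may use its boundary only $\sqrt s$ times as often as a single node uses its own links, and this must hold at all scales at once.

The proof has two new ingredients. The first is an accelerated method that uses batches of all sizes, and draws a batch of size $b$ in only a $1/\sqrt b$ fraction of its iterations. It builds on the negative momentum of Katyusha \cite{katyusha,loopless}, on the nested reference points used in nonconvex optimization \cite{snvrg}, and on randomized telescoping \cite{rhee}. The second is a bound on the Steiner tree of $b$ random nodes by $\sqrt b$ times the value of a packing of cuts. It uses moat growing \cite{gw}. Random Steiner trees appear in network design in \cite{gkr}, and we pass from lengths to loads by duality as in \cite{racke}. Our lower bound superposes the split chain functions of \cite{nesterov,as,scaman}. Combining cut bounds through a linear program follows \cite{crr}.

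Section \ref{sec:algo} develops the algorithm. Section \ref{sec:conv} proves its linear convergence (Theorem \ref{thm:conv}), the two halves of the cut-set theorem (Theorems \ref{thm:lower} and \ref{thm:upper}), and the optimal number of broadcasts (Theorem \ref{thm:total}). Section \ref{sec:ex} evaluates the bounds on specific networks, and Section \ref{sec:con} concludes.

\textit{Notation.} The network is an undirected graph $\mathcal G=\{\mathcal V,\mathcal E\}$ with $n\ge2$ nodes and diameter $D$. A \emph{cut} is a nonempty proper subset $S\subset\mathcal V$. We write $\delta(S)$ for the set of links leaving $S$, and $\partial S$ for the set of nodes in $S$ that have a neighbor outside. Let
\begin{align*}
M:=\sum_iM_i,\quad q_i:=\frac{M_i}{M},\quad \nu:=\frac1{\min_iq_i},\quad \Lambda:=\ln(3\nu).
\end{align*}
With $q(S):=\sum_{i\in S}q_i$, define $\psi(S):=\sqrt{\min\{q(S),1-q(S)\}}$. The \emph{demand} of a cut is
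\begin{align}\label{eq:demand}
r(S):=\max\big\{\sqrt\kappa\,\psi(S),\ 1/\Lambda\big\}.
\end{align}
For link lengths $\pi_e>0$, $\St_\pi(b)$ is the expected length of the shortest tree that contains $b$ nodes drawn independently from $q$. For unit lengths we write $\St(b)$, and set
\begin{align}\label{eq:sigma}
\sigma:=\max_{b\ge2}\ \St(b)/\sqrt b .
\end{align}
When all $M_i$ are equal, as in \cite{cola}, $q$ is uniform and $\nu=n$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and a tilde hides powers of $\Lambda$.

\section{Algorithm Development}
\label{sec:algo}

We first explain why ordinary variance reduction is not enough on a multi-hop network. We then introduce MILK and discuss its costs.

\subsection{Variance Reduction over a Network}
\label{sec:vr}

A variance-reduced method stores a reference point $w$ and the full gradient $\nabla f(w)$. It estimates $\nabla f(x)-\nabla f(w)$ from a random batch of $b$ nodes, and renews $w$ with probability $\eta$. With acceleration, it needs $O(1/\eta+\sqrt\kappa+\sqrt{\kappa/(b\eta)})$ iterations per digit of accuracy \cite{qian}. On a network, the batch can be summed along a Steiner tree, so an iteration costs $O(\St(b+1)+\eta n)$ messages.

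On a square grid, $\St(b+1)$ is of order $\sqrt{nb}$ for $b\le n$. The coefficient of $\sqrt\kappa$ in the resulting bound is therefore at least of order $\sqrt{n/\eta}+\eta n\ge n^{2/3}$. Condition \eqref{eq:informal} suggests $n^{1/2}$. Two batch sizes cannot reach this target, since the grid has tight cuts of every size.

\subsection{MILK: Multilevel Katyusha}
\label{sec:milk}

MILK uses the parameters
\begin{align}\label{eq:param}
J:=\big\lceil\log_{16}\min\{\kappa,\nu\}\big\rceil,\qquad \theta:=\frac1{10\sqrt{(J+1)\kappa}},
\end{align}
and $a_j:=(4^{-j}-\theta)/(J+1)$ for $j=0,\dots,J$. For $\kappa\ge2$ we have $1\le J=O(\Lambda)$ and $4^{-J}>1/(4\sqrt\kappa)$. Hence
\begin{align}\label{eq:paramfacts}
2\theta\le4^{-J}\le\max\{\kappa^{-1/2},\nu^{-1/2}\}.
\end{align}
The \emph{state} consists of a momentum variable $z$, reference points $w_0,\dots,w_J$, and estimates $h_1,\dots,h_J$ of $\nabla f(w_1),\dots,\nabla f(w_J)$. At any time it is kept by one node, the \emph{holder}.

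\textit{Multilevel sampling.} An iteration works at the point
\begin{align}\label{eq:x}
x=\frac{\theta(1-\theta)z+\sum_{j=0}^Ja_jw_j}{\theta(1-\theta)+\sum_{j=0}^Ja_j}.
\end{align}
For $j<J$, let $\mathcal I_j$ be a list of $16^j$ nodes drawn independently from $q$. Define
\begin{align}\label{eq:gj}
g_j=h_{j+1}+\frac1{16^j}\sum_{i\in\mathcal I_j}\frac{\nabla f_i(x)-\nabla f_i(w_{j+1})}{q_i},
\end{align}
and let $g_J=\nabla f(x)$. Independently of the lists, draw a level $\ell\in\{0,\dots,J\}$ with $\Pr(\ell\ge j)=4^{-j}$. Only $g_0,\dots,g_\ell$ are computed. They are combined into
\begin{align}\label{eq:g}
g=g_0+\sum_{j=1}^{\ell}4^j(g_j-g_{j-1}),
\end{align}
and the new state is
\begin{align}
z^+&=(1-\theta)z+\theta x-\frac\theta\mu g,\qquad w_0^+=x-\frac{g}{100M},\label{eq:z}\\
(w_j^+,h_j^+)&=\begin{cases}(x,g_j),&1\le j\le\ell,\\ (w_j,h_j),&\ell<j\le J.\end{cases}\label{eq:w}
\end{align}

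\textit{Routing.} To obtain $g_j$ for $j<J$, the holder sends $x$ and $w_{j+1}$ along a tree that contains itself and $\mathcal I_j$. The sum in \eqref{eq:gj} is accumulated on the way back. This costs three messages per link of the tree, and all other nodes are silent. The vector $g_J$ costs two messages per link of a spanning tree. After the iteration, the $2J+2$ vectors of the state travel to a new random holder, so that no node is a permanent bottleneck. A \emph{routing rule} specifies the trees and paths, possibly at random. It does not affect the iterates. The method is summarized in Algorithm \ref{alg:1}.

\begin{algorithm}[t]
\caption{MILK}\label{alg:1}
{\small
\begin{algorithmic}[1]
\REQUIRE Draw the holder from $q$. Set $z=w_0=\dots=w_J=0$. Collect $h_1=\dots=h_J=\nabla f(0)$ over a spanning tree.
\FOR{times $k=0,1,\dots,K-1$}
\STATE The holder computes $x$ by \eqref{eq:x}. The level $\ell$ is drawn.
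\STATE For each $j\le\ell$, collect $g_j$ over a tree.
\STATE The holder updates the state by \eqref{eq:g}--\eqref{eq:w}.
\STATE Draw a new holder from $q$ and send it the state.
\ENDFOR
\STATE Send $\hat x=z$ to all nodes over a spanning tree.
\end{algorithmic}}
\end{algorithm}

\begin{remark}
COLA silences a node when its variable has changed little. MILK silences nodes at random, and compensates with stored estimates. The nodes are assumed to know the graph, the constants $M_i$ and $\mu$, and a common random seed. Each node can then work out its role without control messages. The routing rule is fixed offline and does not otherwise depend on the functions $f_i$.
\end{remark}

\subsection{Tradeoff between Communication and Computation}
\label{sec:tradeoff}

MILK uses only gradients and linear combinations, and a node stores $O(\Lambda)$ vectors. Our lower bound allows unlimited local work, including the exact subproblem solutions of ADMM. The two bounds nevertheless match up to $O(\Lambda^{3/2})$. In the worst case, heavy local computation therefore saves at most a logarithmic factor in messages.

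Saving messages does not require much extra computation either. For equal $M_i$, MILK evaluates $\tilde O((n+\sqrt{n\kappa})\log(1/\epsilon))$ local gradients in total. For $\kappa$ at least of order $n$, this is nearly optimal even when communication is free \cite{lanzhou,ws}.

\section{Convergence and Communication Complexity}
\label{sec:conv}

Section \ref{sec:pre} states the assumptions and two lemmas. The remaining subsections treat convergence, link loads and the total number of broadcasts.

\subsection{Preliminaries}
\label{sec:pre}

\begin{assumption}[\textbf{Network}]\label{ass:net}
The graph $\mathcal G$ is fixed, undirected and connected.
\end{assumption}

\begin{assumption}[\textbf{Local costs}]\label{ass:smooth}
Every $f_i$ is convex and has an $M_i$-Lipschitz gradient, where $M_i>0$.
\end{assumption}

\begin{assumption}[\textbf{Global cost}]\label{ass:strong}
The sum $f$ is $\mu$-strongly convex, and $\kappa=M/\mu\ge2$.
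\end{assumption}

These three assumptions are in force throughout. An \emph{instance} is a choice of the dimension $p$ and of functions that satisfy them. An algorithm \emph{solves} an instance if its output obeys
\begin{align}\label{eq:goal}
\E\|\hat x-x^*\|^2\le\epsilon\|x^*\|^2 .
\end{align}
We always take $0<\epsilon\le\min\{\kappa^{-1},(5\nu)^{-4}\}$. MILK delivers $\hat x$ to all nodes, while the lower bounds hold even if only one node produces it.

A transmission is heard by a chosen set of neighbors. It counts as one \emph{broadcast}, and as one \emph{message} on each link over which it is heard. The lower bounds need the following standard restriction \cite{carmon}.

\begin{assumption}[\textbf{Zero-respecting algorithm}]\label{ass:alg}
Node $i$ has a set $Z_i$ of coordinates, initially empty. Every vector that it transmits, outputs or submits to an oracle is supported in $Z_i$. The set $Z_i$ grows only by the supports of vectors that node $i$ hears or obtains from its oracles. The oracles are $\nabla f_i$, the proximal maps of $f_i$, and the gradient of its conjugate.
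\end{assumption}

Nothing else is restricted. Oracle calls are free. The decision to transmit may be random and may depend on the entire instance, so every censoring rule is covered. The class contains the linear-span methods of \cite{scaman}, as well as ADMM, DLM, COLA and MILK started at zero.

The first lemma describes the estimate \eqref{eq:g}. For $j\ge1$ let $e_j:=h_j-\nabla f(w_j)$, and note that $e_J=0$ at all times. For $j\ge0$ let
\begin{align*}
\Delta_j:=f(w_j)-f(x)-\langle\nabla f(x),w_j-x\rangle\ge0 .
\end{align*}

\begin{lemma}\label{lem:var}
Condition on the current state, and let $U_j:=\E\|g_j-\nabla f(x)\|^2$. Then $\E g=\nabla f(x)$, and
\begin{align}
\E\|g-\nabla f(x)\|^2&=3\sum_{j=0}^{J-1}4^jU_j,\label{eq:var}\\
U_j&\le\|e_{j+1}\|^2+\frac{2M}{16^j}\Delta_{j+1},\quad j<J.\label{eq:U}
\end{align}
\end{lemma}
\begin{proof}See Appendix \ref{app:var}.\end{proof}

The second lemma relates trees to cuts. Given lengths $\pi_e>0$, a \emph{packing} is a family of weights $y_S\ge0$ on the cuts such that, for every link $e$ and node $u$,
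\begin{align}\label{eq:pack}
\sum_{S:\,e\in\delta(S)}y_S\le2\pi_e,\qquad \sum_{S:\,u\in\partial S}y_S\le\max_{e\ni u}\pi_e .
\end{align}
Let $\Sigma(\pi)$ be the maximum of $\sum_Sy_S\psi(S)$ over all packings.

\begin{lemma}\label{lem:steiner}
For all positive lengths $\pi$ and all $b\ge2$,
\begin{align}\label{eq:steiner}
\St_\pi(b)\le98\sqrt b\ \Sigma(\pi).
\end{align}
Moreover, there is a packing $y$ such that the minimum spanning tree has length at most $2\sum_Sy_S$.
\end{lemma}
\begin{proof}See Appendix \ref{app:steiner}.\end{proof}

The factor $\sqrt b$ in \eqref{eq:steiner} is exactly cancelled by the frequency $1/\sqrt b$ with which MILK draws a batch of size $b$.

The convergence proof uses the energy function
\begin{align}\label{eq:energy}
V:={}&\frac1{J+1}\sum_{j=0}^J\big(f(w_j)-f(x^*)\big)+\frac\mu2\|z-x^*\|^2\notag\\
&+\frac{3\theta^2}\mu\sum_{j=1}^J16^j\|e_j\|^2 .
\end{align}
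We write $V^k$ for its value at time $k$.

\subsection{Convergence}

\begin{theorem}\label{thm:conv}
MILK satisfies $\E V^k\le(1-\theta)^kV^0$. It solves every instance in
\begin{align}\label{eq:K}
K=\Big\lceil\frac1\theta\ln\frac{\kappa+1}\epsilon\Big\rceil=O\Big(\sqrt{\Lambda\kappa}\,\ln\frac1\epsilon\Big)
\end{align}
iterations. The expected number of gradients evaluated by node $i$ is $O\big(\sqrt\Lambda\,(1+\sqrt{M_i/\mu})\ln(1/\epsilon)\big)$.
\end{theorem}
\begin{proof}See Appendix \ref{app:conv}.\end{proof}

The iteration count is within $O(\sqrt\Lambda)$ of that of Nesterov's method, although three quarters of the iterations consult a single node.

\subsection{The Cut-Set Theorem}

For a cut $S$, let $N_S$ be the number of transmissions that are made in $S$ and heard outside $S$. The next theorem gives one instance that is hard for many cuts together. An algorithm therefore gains nothing by adapting its traffic to the instance.

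\begin{theorem}[\textbf{Necessity}]\label{thm:lower}
For any weights $y_S\ge0$ on the cuts, there is a quadratic instance such that every algorithm that satisfies Assumption \ref{ass:alg} and solves it has
\begin{align}\label{eq:lower}
\sum_Sy_S\,\E N_S\ge\frac1{16}\ln\frac1\epsilon\ \sum_Sy_S\,r(S).
\end{align}
In this instance every $f_i$ is $\mu q_i$-strongly convex.
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

We say that budgets $c_e\ge0$ satisfy the \emph{cut condition} if
\begin{align}\label{eq:cut}
\sum_{e\in\delta(S)}c_e\ge r(S)\qquad\text{for every cut }S.
\end{align}
Suppose that a zero-respecting algorithm solves every instance with at most $c_e\ln(1/\epsilon)$ expected messages on each link $e$. Theorem \ref{thm:lower}, applied to one cut at a time, shows that $16c$ satisfies \eqref{eq:cut}. Our main result is the converse.

\begin{theorem}[\textbf{Sufficiency}]\label{thm:upper}
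If $c$ satisfies \eqref{eq:cut}, there is a routing rule under which MILK solves every instance and, simultaneously for all links $e$, sends
\begin{align*}
O\big(\Lambda^{3/2}\,c_e\ln(1/\epsilon)\big)
\end{align*}
messages over $e$ in expectation.
\end{theorem}
\begin{proof}See Appendix \ref{app:upper}.\end{proof}

\begin{corollary}\label{cor:price}
Let a message on link $e$ cost $\pi_e\ge0$, and let $\Gamma$ be the minimum of $\sum_e\pi_ec_e$ subject to \eqref{eq:cut}. Under Assumption \ref{ass:alg}, the optimal worst-case expected cost of solving \eqref{eq:obj} lies between $\frac1{16}\Gamma\ln(1/\epsilon)$ and $O(\Lambda^{3/2}\Gamma\ln(1/\epsilon))$.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:upper}. By linear programming duality, there is $y\ge0$ with $\sum_{S:e\in\delta(S)}y_S\le\pi_e$ for all $e$ and $\sum_Sy_Sr(S)=\Gamma$. Every execution then costs at least $\sum_Sy_SN_S$, and Theorem \ref{thm:lower} applies.
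\end{proof}

\subsection{Total Number of Broadcasts}

We now turn to the cost measure of \cite{cola}. Let
\begin{align*}
N^*:=n/\Lambda+\sigma\sqrt\kappa .
\end{align*}

\begin{theorem}\label{thm:total}
On every network there is an instance on which every algorithm that satisfies Assumption \ref{ass:alg} needs $\Omega(N^*\ln(1/\epsilon))$ broadcasts in expectation. With a suitable routing rule, MILK solves every instance with $O(\Lambda^{3/2}N^*\ln(1/\epsilon))$ broadcasts and $O((D+\Lambda)\sqrt{\Lambda\kappa}\ln(1/\epsilon))$ rounds in expectation. Furthermore,
\begin{align}\label{eq:range}
\frac{n}{5\sqrt\nu}\le\sigma\le\sqrt{nD}.
\end{align}
\end{theorem}
\begin{proof}See Appendix \ref{app:total}.\end{proof}

\begin{remark}
Nesterov's method over a breadth-first spanning tree takes $O(D\sqrt\kappa\ln(1/\epsilon))$ rounds. The savings in Theorem \ref{thm:total} thus cost only a logarithmic factor in time. Minimum Steiner trees need not be computed, since any constant-factor approximation gives the same bounds.
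\end{remark}

\section{Network Examples}
\label{sec:ex}

In this section all $M_i$ are equal.

\subsection{Meshes and Expanders}

\begin{corollary}\label{cor:iso}
Suppose that $|\delta(S)|\ge\alpha\sqrt{\min\{|S|,n-|S|\}}$ for every cut. Then MILK can be routed so that each link carries
\begin{align*}
O\Big(\alpha^{-1}\Lambda^{3/2}\big(1+\sqrt{\kappa/n}\big)\ln\frac1\epsilon\Big)
\end{align*}
messages in expectation. Moreover, $\sigma\le196|\mathcal E|/(\alpha\sqrt n)$.
\end{corollary}
\begin{proof}
The budgets $c_e=(1+\sqrt{\kappa/n})/\alpha$ satisfy \eqref{eq:cut}. For unit lengths, $\psi(S)\le|\delta(S)|/(\alpha\sqrt n)$ and \eqref{eq:pack} give $\Sigma(\pi)\le2|\mathcal E|/(\alpha\sqrt n)$. Apply Theorem \ref{thm:upper} and Lemma \ref{lem:steiner}.
\end{proof}

Bounded-degree expanders satisfy the hypothesis with a constant $\alpha$. The $\sqrt n\times\sqrt n$ grid satisfies it with $\alpha=1$, by the following argument. If one side $A$ of the cut contains no full row and no full column, then every row and column that meets $A$ contains a cut link, and there are at least $2\sqrt{|A|}$ such lines. Otherwise both sides contain a full line. These two lines are parallel, so each of the $\sqrt n$ perpendicular lines contains a cut link.

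Every node of the grid therefore sends $\tilde O((1+\sqrt{\kappa/n})\log(1/\epsilon))$ messages, including all those that it relays. By Theorem \ref{thm:lower}, it could not send substantially fewer in a complete graph.

\subsection{Line, Spider and Dense Networks}

On a line, $\St(2)=(n^2-1)/(3n)$, so $\sigma=\Theta(n)$. Here no censoring rule improves on Nesterov's method over the line by more than a constant factor in the worst case.

Consider next a spider with $\sqrt n$ legs of length $\sqrt n$. A batch of $\sqrt n$ nodes hits, in expectation, the outer halves of a constant fraction of the legs. Together with \eqref{eq:range}, this gives $\sigma=\Theta(n^{3/4})$.

On a star, a complete graph, or any other graph of bounded diameter, \eqref{eq:range} gives $\sigma=\Theta(\sqrt n)$. Table \ref{table:1} compares these values with the guarantees of existing methods.

\begin{table}[t]
\centering
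\begin{tabular}{|l|c|c|c|c|}
\hline
&Line&Spider&Grid&Complete\\
\hline
Laplacian gossip \cite{scaman,opapc}&$n^2$&$n^{7/4}$&$n^{3/2}$&$n$\\
Nesterov over a tree&$n$&$n$&$n$&$n$\\
Katyusha \cite{katyusha} over paths&$n^{3/2}$&$n$&$n$&$n^{1/2}$\\
\hline
MILK and lower bound&$n$&$n^{3/4}$&$n^{1/2}$&$n^{1/2}$\\
\hline
\end{tabular}
\caption{Total number of broadcasts divided by $\sqrt\kappa\ln(1/\epsilon)$, for $\kappa\ge n$ and up to logarithmic factors.}\label{table:1}
\end{table}

\section{Conclusion}
\label{sec:con}

Up to a factor $O(\Lambda^{3/2})$, cuts are the only obstacle to saving messages in smooth and strongly convex consensus optimization. One gradient method meets any budgets that the cuts allow, and is also nearly optimal in computation. We have not closed the logarithmic gap. The lower bound is proved for zero-respecting algorithms in sufficiently high dimension, and MILK relies on knowledge of the topology. Whether a purely local rule can attain the cut-set bound remains open.

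\appendices

\section{Proof of Lemma \ref{lem:var}}
\label{app:var}

\begin{proof}
Regard all of $g_0,\dots,g_J$ as defined, whether or not they are computed. They are independent of $\ell$. Let $X_j=4^j$ if $\ell\ge j$ and $X_j=0$ otherwise. Since $X_0=1$ and $g_J=\nabla f(x)$, summation by parts in \eqref{eq:g} gives
\begin{align*}
g-\nabla f(x)=\sum_{j=0}^{J-1}(X_j-X_{j+1})\big(g_j-\nabla f(x)\big).
\end{align*}
We have $\E X_j=1$ and $\E X_iX_j=4^{\min\{i,j\}}$. Hence the differences $X_j-X_{j+1}$ have mean zero, are uncorrelated, and have second moments $3\cdot4^j$. This proves $\E g=\nabla f(x)$ and \eqref{eq:var}.

By \eqref{eq:gj}, the mean of $g_j-\nabla f(x)$ is $e_{j+1}$. Its variance is at most
\begin{align*}
\frac{M}{16^j}\sum_{i=1}^n\frac{\|\nabla f_i(x)-\nabla f_i(w_{j+1})\|^2}{M_i}.
\end{align*}
A convex function with an $M_i$-Lipschitz gradient satisfies \cite[Theorem 2.1.5]{nesterov}
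\begin{align*}
\frac{\|\nabla f_i(x)-\nabla f_i(w)\|^2}{2M_i}\le f_i(w)-f_i(x)-\langle\nabla f_i(x),w-x\rangle .
\end{align*}
Summing over $i$ with $w=w_{j+1}$ yields \eqref{eq:U}.
\end{proof}

\section{Proof of Lemma \ref{lem:steiner}}
\label{app:steiner}

\begin{proof}
Let $d$ be the shortest-path distance for the lengths $\pi$, and let $B(i,t):=\{v\in\mathcal V:d(i,v)\le t\}$.

\textbf{Step 1.} We first describe a way to build packings. Suppose that for each $t\ge0$ we have a family $\mathcal S_t$ of pairwise disjoint node sets, which changes only finitely often. Suppose also that there is a function $\phi$ on $\mathcal V$ such that
\begin{align}\label{eq:moat}
\phi(u)\le t<\phi(u)+\pi_{uv}
\end{align}
whenever $u\in S\in\mathcal S_t$ and $v$ is a neighbor of $u$ outside $S$. For a cut $S$, let $y_S$ be the Lebesgue measure of $\{t:S\in\mathcal S_t\}$.

At any time a node $u$ lies in at most one member of $\mathcal S_t$. By \eqref{eq:moat}, the link $\{u,v\}$ can leave that member only during an interval that starts at $\phi(u)$ and has length $\pi_{uv}$. Adding over the two ends of a link gives the first inequality in \eqref{eq:pack}. Taking the union of these intervals over the links at $u$ gives the second. Thus $y$ is a packing. Since $\psi(\mathcal V)=0$,
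\begin{align}\label{eq:moatvalue}
\int_0^\infty\sum_{S\in\mathcal S_t}\psi(S)\,dt\le\Sigma(\pi).
\end{align}

\textbf{Step 2.} Let $\rho_i$ be the smallest $t\ge0$ with $q(B(i,t))\ge1/b$. We show that
\begin{align}\label{eq:radii}
\sum_iq_i\rho_i\le48\,\Sigma(\pi)/\sqrt b .
\end{align}
Fix $i$ with $\rho_i>0$. For integers $s\ge0$, put
\begin{align*}
\beta_s:=b\,q\big(B(i,4^{-s}\rho_i/2)\big).
\end{align*}
Then $\beta_0<1$, and $\beta_s\ge bq_i>0$ for all $s$. Hence there is a smallest $s\ge0$ with $\beta_{s+1}\ge16^{-(s+1)}$. For this $s$ we have $\beta_s<16^{-s}$, and therefore $4^s\beta_s\le4\sqrt{\beta_{s+1}}$. Set $t_i:=4^{-(s+1)}\rho_i/2$. Then $4t_i\le\rho_i/2$, and
\begin{align}\label{eq:good}
\rho_i\,q(B(i,4t_i))=\frac{8t_i4^s\beta_s}{b}\le32\,t_i\sqrt{\frac{q(B(i,t_i))}{b}} .
\end{align}

Go through the nodes with $\rho_i>0$ in order of decreasing $t_i$. Select $i$ if $B(i,2t_i)$ is disjoint from the corresponding balls of all previously selected nodes. Every node $i$ with $\rho_i>0$ then lies in $B(a,4t_a)$ for some selected $a$. For such a pair,
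\begin{align*}
\rho_i\le\rho_a+d(a,i)\le\tfrac32\rho_a .
\end{align*}
Summing over the selected nodes $a$ and using \eqref{eq:good}, we obtain
\begin{align}\label{eq:vitali}
\sum_iq_i\rho_i&\le\frac32\sum_a\rho_a\,q(B(a,4t_a))\notag\\
&\le\frac{48}{\sqrt b}\sum_at_a\sqrt{q(B(a,t_a))}.
\end{align}

Let $\mathcal S_t$ consist of the balls $B(a,t)$ with $a$ selected and $t_a\le t<2t_a$. Put $\phi(u)=d(a,u)$ on $B(a,2t_a)$, and $\phi=0$ elsewhere. These balls are disjoint, and \eqref{eq:moat} follows from the triangle inequality. Because $2t_a<\rho_a$, each member $B(a,t)$ has $q(B(a,t))<1/b\le1/2$. Hence $\psi(B(a,t))\ge\sqrt{q(B(a,t_a))}$. By \eqref{eq:moatvalue}, the last sum in \eqref{eq:vitali} is at most $\Sigma(\pi)$, which proves \eqref{eq:radii}.

\textbf{Step 3.} Fix a nonempty set $R\subseteq\mathcal V$. For $t\ge0$, join two nodes of $R$ if their distance is at most $2t$, and let $k(t)$ be the number of resulting components. By Kruskal's algorithm, the minimum spanning tree of $R$ in the metric $d$ has length
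\begin{align}\label{eq:kruskal}
T(R)=2\int_0^\infty(k(t)-1)\,dt .
\end{align}
Replacing its edges by shortest paths shows that $\mathcal G$ has a tree of length at most $T(R)$ that contains $R$.

For each component $C$, let $S_C:=\bigcup_{i\in C}B(i,t)$, and let $\mathcal S_t$ be the family of these sets. They are pairwise disjoint. If $u\in S_C$, then every node of $R$ within distance $t$ of $u$ belongs to $C$, and in particular the nearest one does. Hence \eqref{eq:moat} holds with $\phi(u)=d(u,R)$.

Call $C$ heavy if $q(S_C)\ge1/b$. A component that is not heavy contains a node $i$ with $\rho_i>t$. If at least two components are heavy, then each heavy component has $\psi(S_C)\ge1/\sqrt b$. In all cases,
\begin{align*}
k(t)-1\le\sqrt b\sum_{S\in\mathcal S_t}\psi(S)+\big|\{i\in R:\rho_i>t\}\big| .
\end{align*}
By \eqref{eq:moatvalue} and \eqref{eq:kruskal},
\begin{align*}
T(R)\le2\sqrt b\,\Sigma(\pi)+2\sum_{i\in R}\rho_i .
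\end{align*}
If $R$ consists of $b$ independent draws from $q$, then $\E\sum_{i\in R}\rho_i\le b\sum_iq_i\rho_i$. Now \eqref{eq:radii} gives \eqref{eq:steiner}.

Finally, take $R=\mathcal V$, and let $y$ be the packing obtained from $\mathcal S_t$. Whenever $k(t)\ge2$, all $k(t)$ members of $\mathcal S_t$ are cuts. Thus \eqref{eq:kruskal} gives $T(\mathcal V)\le2\sum_Sy_S$.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}
\label{app:conv}

\begin{proof}
Write $V=V_1+V_2+V_3$ for the three terms in \eqref{eq:energy}. Put $s:=\theta^2/\mu$ and $u:=(1-\theta)z+\theta x$. By \eqref{eq:param} and \eqref{eq:x},
\begin{align}\label{eq:couple}
s=\frac1{100(J+1)M},\qquad\sum_{j=0}^Ja_j(x-w_j)=\theta(u-x).
\end{align}
In Steps 1--3, expectations are conditional on the current state.

\textbf{Step 1.} The gradient of $f$ is $M$-Lipschitz and $\E g=\nabla f(x)$. Therefore \eqref{eq:z} gives
\begin{align*}
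\frac{\E f(w_0^+)}{J+1}\le\frac{f(x)}{J+1}-s\|\nabla f(x)\|^2+\frac s2\E\|g\|^2 .
\end{align*}
For $j\ge1$, \eqref{eq:w} gives $\E f(w_j^+)=(1-4^{-j})f(w_j)+4^{-j}f(x)$. For every $j\ge0$,
\begin{align*}
&\frac{(1-4^{-j})f(w_j)+4^{-j}f(x)}{J+1}\\
&\quad=\frac{(1-\theta)f(w_j)+\theta f(x)}{J+1}+a_j\big(\langle\nabla f(x),x-w_j\rangle-\Delta_j\big).
\end{align*}
Summing over $j$ and using \eqref{eq:couple}, we obtain
\begin{align}\label{eq:V1}
\E V_1^+\le{}&(1-\theta)V_1+\theta\big(f(x)-f(x^*)\big)+\theta\langle\nabla f(x),u-x\rangle\notag\\
&-\sum_{j=0}^Ja_j\Delta_j-s\|\nabla f(x)\|^2+\frac s2\E\|g\|^2 .
\end{align}

\textbf{Step 2.} Expanding $\|u-x^*-\theta g/\mu\|^2$ and using the convexity of the squared norm,
\begin{align}\label{eq:V2}
\E V_2^+\le{}&(1-\theta)V_2+\frac{\theta\mu}2\|x-x^*\|^2\notag\\
&-\theta\langle\nabla f(x),u-x^*\rangle+\frac s2\E\|g\|^2 .
\end{align}
Strong convexity gives
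\begin{align*}
f(x)-f(x^*)+\langle\nabla f(x),x^*-x\rangle+\frac\mu2\|x-x^*\|^2\le0 .
\end{align*}
Adding \eqref{eq:V1} and \eqref{eq:V2}, and using \eqref{eq:var}, we get
\begin{align}\label{eq:V12}
\E(V_1^++V_2^+)\le{}&(1-\theta)(V_1+V_2)\notag\\
&-\sum_{j=0}^Ja_j\Delta_j+3s\sum_{j=0}^{J-1}4^jU_j .
\end{align}

\textbf{Step 3.} By \eqref{eq:w}, $\E\|e_j^+\|^2=(1-4^{-j})\|e_j\|^2+4^{-j}U_j$, where $U_J=0$. By \eqref{eq:paramfacts}, $1-4^{-j}\le1-\theta-4^{-j}/2$. Hence
\begin{align}\label{eq:V3}
\E V_3^+\le(1-\theta)V_3-\frac{3s}2\sum_{j=1}^J4^j\|e_j\|^2+3s\sum_{j=1}^{J-1}4^jU_j .
\end{align}
By \eqref{eq:U}, the terms with $U_j$ in \eqref{eq:V12} and \eqref{eq:V3} add up to at most
\begin{align*}
6s\sum_{j=0}^{J-1}4^jU_j\le\frac{3s}2\sum_{j=1}^J4^j\|e_j\|^2+48sM\sum_{j=1}^J4^{-j}\Delta_j .
\end{align*}
By \eqref{eq:couple} and \eqref{eq:paramfacts}, $48sM4^{-j}\le4^{-j}/(2(J+1))\le a_j$. Adding \eqref{eq:V12} and \eqref{eq:V3} therefore yields $\E V^+\le(1-\theta)V$.

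\textbf{Step 4.} Initially all $e_j$ vanish, so $V^0\le\frac{M+\mu}2\|x^*\|^2$. After $K$ iterations,
\begin{align*}
\E\|z-x^*\|^2\le(\kappa+1)(1-\theta)^K\|x^*\|^2\le\epsilon\|x^*\|^2 .
\end{align*}
The estimate in \eqref{eq:K} follows from $\epsilon\le1/\kappa$.

In one iteration, the expected number of gradients evaluated by node $i$ is at most
\begin{align*}
2\sum_{j<J}4^{-j}\min\{1,16^jq_i\}+4^{-J}=O\big(\sqrt{q_i}+\kappa^{-1/2}\big).
\end{align*}
Here we summed two geometric series, and used \eqref{eq:paramfacts} and $1/\nu\le q_i$. Multiplying by $K$ and noting that $\kappa q_i=M_i/\mu$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}
\label{app:lower}

\begin{proof}
Let $Y:=\sum_Sy_Sr(S)$, which we may assume to be positive. Put $\omega_S:=y_Sr(S)/Y$.

\textbf{Step 1.} For a cut $S$, let $\lambda_S:=M\psi(S)^2$, and define $\gamma_S>0$ by
\begin{align}\label{eq:gamma}
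e^{\gamma_S}+e^{-\gamma_S}=2+4\mu/\lambda_S .
\end{align}
The left side is at least $2+\gamma_S^2$, so $\gamma_S\le2/(\sqrt\kappa\,\psi(S))$. The right side is at most $2+2\nu\le3\nu$, because $\psi(S)^2\ge1/\nu$, $\kappa\ge2$ and $\nu\ge2$. Thus
\begin{align}\label{eq:gammabound}
\gamma_S\le\Lambda,\qquad\gamma_S\le2/r(S).
\end{align}
Choose an integer $m$ with $e^{-2m\gamma_S}\le\epsilon$ for all $S$.

The variable $x$ has one block $\xi\in\mathbb R^m$ for each cut with $y_S>0$. On the block of $S$, consider the terms
\begin{align*}
T_k:=(\xi_k-\xi_{k+1})^2\ \ (0\le k<m),\quad T_m:=(1-e^{-\gamma_S})\xi_m^2,
\end{align*}
where $\xi_0$ is a constant chosen below. Let $f_i$ be $\frac{\mu q_i}2\|x\|^2$ plus one contribution from each block, namely
\begin{align*}
\frac{q_i}{q(S)}\frac{\lambda_S}8\sum_{k\text{ even}}T_k\qquad&\text{if }i\in S,\\
\frac{q_i}{1-q(S)}\frac{\lambda_S}8\sum_{k\text{ odd}}T_k\qquad&\text{if }i\notin S .
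\end{align*}
Terms of the same parity involve disjoint coordinates, and each has a Hessian of norm at most $4$. Each contribution therefore has a Hessian of norm at most $M_i/2$. Different blocks are disjoint and $\mu q_i\le M_i/2$, so Assumptions \ref{ass:smooth} and \ref{ass:strong} hold.

On the block of $S$, the sum $f$ equals $\frac\mu2\|\xi\|^2+\frac{\lambda_S}8\sum_kT_k$. By \eqref{eq:gamma}, its gradient vanishes at $\xi_k^*=\xi_0e^{-k\gamma_S}$. Choose $\xi_0$ so that $\|\xi^*\|^2=\omega_S$. Then $\|x^*\|=1$.

\textbf{Step 2.} Fix $S$ and consider its block. For $i\in S$, the function $f_i$ separates over the coordinate groups $\{1\},\{2,3\},\{4,5\},\dots$, and has a linear term only in the first. For $i\notin S$, it separates over $\{1,2\},\{3,4\},\dots$, and has no linear term. If a vector vanishes on a group without a linear term, then so does its image under each oracle.

We claim that after $N$ transmissions from $S$ to the outside, nodes outside $S$ have only coordinates in $\{1,\dots,2N\}$ of this block, and nodes in $S$ have only coordinates in $\{1,\dots,2N+1\}$. This is true initially. Oracle calls preserve it, and so do all transmissions that are not counted by $N$. A counted transmission carries only coordinates up to $2N+1$ and raises $N$ by one. The claim follows.

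The output therefore vanishes beyond coordinate $2N_S+1$ of the block. Summing the geometric series, its squared error on this block is at least
\begin{align*}
\omega_S\big(e^{-\gamma_S(4N_S+2)}-e^{-2m\gamma_S}\big)\ge\omega_S\big(e^{-\gamma_S(4N_S+2)}-\epsilon\big).
\end{align*}

\textbf{Step 3.} Sum over the blocks and take expectations. By \eqref{eq:goal} and Jensen's inequality,
\begin{align*}
2\epsilon\ge\exp\Big(-\sum_S\omega_S\gamma_S(4\,\E N_S+2)\Big).
\end{align*}
Together with \eqref{eq:gammabound}, this gives
\begin{align*}
\frac8Y\sum_Sy_S\,\E N_S\ge\ln\frac1\epsilon-\ln2-2\Lambda .
\end{align*}
Since $\epsilon\le(5\nu)^{-4}$, we have $\ln2+2\Lambda\le\frac12\ln(1/\epsilon)$, and \eqref{eq:lower} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}
\label{app:upper}

\begin{proof}
Let $r_0:=\max\{\sqrt{\kappa/\nu},1/\Lambda\}$. Every cut has $r(S)\ge r_0$, and \eqref{eq:paramfacts} gives
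\begin{align}\label{eq:r0}
4^{-J}\le\Lambda r_0/\sqrt\kappa .
\end{align}

\textbf{Step 1.} Fix positive lengths $\pi$. By \eqref{eq:cut} and \eqref{eq:pack}, every packing satisfies
\begin{align*}
\sum_Sy_Sr(S)\le\sum_Sy_S\sum_{e\in\delta(S)}c_e\le2\langle\pi,c\rangle .
\end{align*}
Hence $\Sigma(\pi)\le2\langle\pi,c\rangle/\sqrt\kappa$ and $\sum_Sy_S\le2\langle\pi,c\rangle/r_0$. By Lemma \ref{lem:steiner},
\begin{align}\label{eq:lengths}
\St_\pi(b)\le196\sqrt{b/\kappa}\,\langle\pi,c\rangle,
\end{align}
and some spanning tree has length at most $4\langle\pi,c\rangle/r_0$.

\textbf{Step 2.} Fix $b\ge2$. Consider all randomized rules that map a list of $b$ nodes to a tree $\mathcal T_b$ containing them. When the list is drawn independently from $q$, each rule yields a load vector $(\Pr(e\in\mathcal T_b))_{e\in\mathcal E}$. These vectors form a compact convex set $\mathcal U$, and $\min_{u\in\mathcal U}\langle\pi,u\rangle=\St_\pi(b)$.

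Suppose that no $u\in\mathcal U$ satisfies $u\le\bar u:=196\sqrt{b/\kappa}\,c$ entrywise. Strict separation then gives $\pi\ge0$ with $\min_{u\in\mathcal U}\langle\pi,u\rangle>\langle\pi,\bar u\rangle$. By continuity, $\pi$ can be taken positive, which contradicts \eqref{eq:lengths}. The same argument applies to distributions over spanning trees $\mathcal T$. Thus there are rules such that, for every link $e$,
\begin{align}\label{eq:loads}
\Pr(e\in\mathcal T_b)\le196\sqrt{b/\kappa}\,c_e,\qquad\Pr(e\in\mathcal T)\le4c_e/r_0 .
\end{align}

\textbf{Step 3.} Route MILK with these rules. The holder and the list $\mathcal I_j$ form $16^j+1$ independent draws from $q$, and they are independent of $\ell$. The old and new holders form two independent draws, and the state travels along the path between them in $\mathcal T_2$. The expected number of messages on $e$ in one iteration is therefore at most
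\begin{align*}
&3\sum_{j<J}4^{-j}\Pr(e\in\mathcal T_{16^j+1})+(2J+2)\Pr(e\in\mathcal T_2)\\
&\qquad+2\cdot4^{-J}\Pr(e\in\mathcal T).
\end{align*}
By \eqref{eq:loads} and \eqref{eq:r0}, this is $O(\Lambda c_e/\sqrt\kappa)$. Multiply by $K$ from \eqref{eq:K}. The initial and final spanning trees add $O(c_e/r_0)=O(\Lambda c_e)$ messages, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:total}}
\label{app:total}

\begin{proof}
All lengths equal one in this proof.

\textbf{Step 1.} We have $\St(b)\le\min\{bD,n\}\le\sqrt{bDn}$, which gives the upper bound in \eqref{eq:range}. For the lower bound, take $b=\lceil2\nu\rceil\le2.5\nu$. Each node is drawn with probability at least $1-e^{-2}\ge0.86$. Hence $\St(b)\ge0.86n-1\ge0.36n$, and $\sigma\ge n/(5\sqrt\nu)$.

\textbf{Step 2.} By Lemma \ref{lem:steiner}, some packing has $\sum_Sy_S\psi(S)\ge\sigma/98$. Add one to the weight of every singleton. The new weights satisfy
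\begin{align*}
\sum_Sy_Sr(S)\ge\frac{\sigma\sqrt\kappa}{98}+\frac n\Lambda,\qquad\sum_{S:\,u\in\partial S}y_S\le2\quad\text{for all }u.
\end{align*}
A broadcast by $u$ contributes to $N_S$ only if $u\in\partial S$. The total number of broadcasts is thus at least $\frac12\sum_Sy_SN_S$, and Theorem \ref{thm:lower} gives the lower bound.

\textbf{Step 3.} A tree with $s$ links that contains the holder can be replaced by a tree that contains all its nodes, has at most $3s$ links, and has depth at most $2D$ from the holder. To see this, traverse the tree by a closed walk of length $2s$ from the holder. Join the holder by a shortest path to every $D$-th position on the walk. This adds at most $2s$ links and brings every node within distance $2D$ of the holder. Now take a breadth-first tree of the union.

For $j<J$, apply this construction to a minimum tree that contains the holder and $\mathcal I_j$. Use breadth-first spanning trees for the full gradients and the output, and a shortest path for the state. The expected number of broadcasts in one iteration is at most
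\begin{align*}
9\sum_{j<J}4^{-j}\St(16^j+1)+(2J+2)\St(2)+2n4^{-J}.
\end{align*}
By \eqref{eq:sigma}, \eqref{eq:paramfacts} and \eqref{eq:range}, this is $O(\Lambda\sigma+n/\sqrt\kappa)$. Multiplying by $K$ and adding $O(n)$ for the first and last steps gives $O(\Lambda^{3/2}N^*\ln(1/\epsilon))$.

An iteration uses at most $4/3$ trees in expectation, and each takes $O(D)$ rounds. The state is pipelined along its path in $O(D+J)$ rounds. Multiplying by $K$ gives the bound on the number of rounds.
\end{proof}

\end{document}
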